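\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[2]
\title[Metric triple correlation for $n+\log n$]{Metric Poissonian Triple Correlation:\\ The Case $n+\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
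We show that the triple correlation of $(\alpha(n+\log n))_{n\ge1}$ modulo one is Poissonian for all real $\alpha$ outside a set of Hausdorff dimension less than one. The same holds for $(\alpha n+\beta\log n)_{n\ge1}$ with any fixed $\beta\ne0$. The exceptional set has dimension at least $1/2$, whereas for pair correlation it is known to have dimension zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\vartheta_n)$ be a real sequence and let $\ell\ge2$. For $g\in C_c(\RR^{\ell-1})$, the $\ell$-point correlation sum is
\[
 R_{\ell,N}(g)=\frac1N\sum_{\substack{1\le n_0,\dots,n_{\ell-1}\le N\\ \text{distinct}}}\ \sum_{k\in\ZZ^{\ell-1}}
 g\Bigl(\bigl(N(\vartheta_{n_i}-\vartheta_{n_0}-k_i)\bigr)_{1\le i<\ell}\Bigr).
\]
The $\ell$-point correlation is \emph{Poissonian} if $R_{\ell,N}(g)\to\int g$ for every such $g$, as happens almost surely for independent uniform points. The case $\ell=2$ is the Poissonian pair correlation (PPC) property. This paper concerns the case $\ell=3$ for the sequence $\alpha(n+\log n)$.

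\medskip
\noindent\textbf{Pair correlation.} The metric theory goes back to the work of Rudnick and Sarnak \cite{RS} on $\alpha n^d$. Aistleitner, El-Baz and Munsch \cite{AEM} asked whether $\alpha(n+\log n)$ has PPC for almost every $\alpha$, and Tan, Zhang and Zhou \cite{TZZ1} proved that it does. Yesha \cite{Y} then obtained PPC for $\alpha n+\beta\log n$ whenever $\beta\neq0$ and $\alpha$ is a non-Liouville irrational. The following criterion settled the pair correlation problem.

\begin{theorem}[\cite{TZZ2}, Theorem 1.1]\label{thm:pair}
Let $\beta\ne0$. The sequence $(\alpha n+\beta\log n)$ has PPC if and only if $\alpha$ is irrational and $\log q_{j+1}=o(q_j)$ along those convergents $p_j/q_j$ of $\alpha$ for which $\beta(p_j/q_j-\alpha)>0$.
\end{theorem}

In particular PPC can fail only for rational or Liouville $\alpha$, a set of Hausdorff dimension zero.

\medskip
\noindent\textbf{Higher correlations.} For $\ell\ge3$, the known results for smooth sequences mostly require fast or slow growth. On the fast side there are metric theorems for lacunary sequences \cite{RZ}, for $n^\theta$ with $\theta$ large \cite{TY}, and for $\alpha n^d$ with $d$ large \cite{LRT}. On the slow side, Lutsko and Technau \cite{LT} treated $\alpha n^\theta$ with $\theta$ small in terms of $\ell$. For $\alpha n^2$, Technau and Walker \cite{TW} evaluated the triple correlation for almost every $\alpha$ at distances larger than the mean spacing by a factor $N^{1/4+\epsilon}$. We know of no earlier result on correlations of order $\ell\ge3$ for $\alpha(n+\log n)$.

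We treat two families of sequences $\vartheta_n=\alpha n+\beta(\alpha)\log n$:
\[
 \text{(A)}\quad \beta(\alpha)=\alpha;\qquad\qquad
 \text{(B)}\quad \beta(\alpha)=\beta\ \text{ for a fixed }\beta\ne0.
\]
We write $R_{\ell,N}(g,\alpha)$ for the correlation sums, and $E_\ell$ for the set of $\alpha\in\RR$ for which the $\ell$-point correlation is not Poissonian.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, in both families,
\[
 \tfrac12\le\dim_{\mathrm H}E_3\le1-c.
\]
In particular, for almost every $\alpha$ the sequence $(\alpha(n+\log n))$ has Poissonian triple correlation as well as PPC.
\end{theorem}

Unlike PPC alone, this gives a lower bound for the proportion of small gaps between neighbouring points.

\begin{corollary}\label{cor:gaps}
Let $\mathcal G_N(s)$ be the proportion of the $N$ gaps between $\vartheta_1,\dots,\vartheta_N$ in $\RR/\ZZ$ that have length at most $s/N$. For $\alpha\notin E_2\cup E_3$ and all $s>0$,
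\[
 s-\tfrac12s^2\le\liminf_{N\to\infty}\mathcal G_N(s)\le\limsup_{N\to\infty}\mathcal G_N(s)\le s.
\]
\end{corollary}

Changing the sign of the sequence, and using periodicity in $\alpha$ in case (B), we assume from now on that $\alpha>0$ and $\beta(\alpha)>0$. The upper bound in Theorem~\ref{thm:main} comes from an estimate with a power saving.

\begin{theorem}\label{thm:measure}
There is an absolute constant $c>0$ such that, for every compact interval $I\subset(0,\infty)$ and every $g\in C_c^\infty(\RR^2)$,
\[
 \meas\Bigl\{\alpha\in I:\Bigl|R_{3,N}(g,\alpha)-\int g\Bigr|>N^{-2c}\Bigr\}\ll N^{-2c}.
\]
\end{theorem}

The lower bound comes from a Diophantine obstruction, which occurs at every order.

\begin{theorem}\label{thm:obstruction}
Let $\ell\ge3$. If there is a sequence of fractions $p/q>\alpha$ with
\[
 q^{2(\ell-1)/(\ell-2)}(p/q-\alpha)\to0,
\]
then $\limsup_N R_{\ell,N}(g,\alpha)=\infty$ whenever $g\ge0$ and $g(0)>0$. Consequently $\dim_{\mathrm H}E_\ell\ge(\ell-2)/(\ell-1)$.
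\end{theorem}

\begin{remark}\label{rem:variance}
The proof in \cite{TZZ1} shows that the mean square of $R_{2,N}(g,\alpha)-\int g$ over $I$ tends to zero. For $R_{3,N}$ the corresponding statement is false; see Section~\ref{sec:completion}. Some triples and some parameters therefore have to be removed before a second moment is taken.
\end{remark}

\begin{remark}
It is natural to expect that clustering near rationals is the only obstruction, so that $\dim_{\mathrm H}E_3=1/2$ and every $E_\ell$ is a null set. We prove neither statement, and our method gives no explicit $\alpha\notin E_3$. The constant $c$ is effective, but we have not computed it.
\end{remark}

\noindent\textbf{Strategy.}
Freeze $\beta$ and let $\alpha=\alpha_0+\beta s/N$. A triple of close points corresponds to a triangle $z$ in a planar lattice which is almost inscribed in the curve $y=\log x+sx$. Each such triangle is exactly inscribed, after translation, for a unique value $s=\sigma(z)$. The task is thus to control the values of $\sigma$ on a four-dimensional lattice at scale $1/N$.

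We apply the Cauchy--Schwarz inequality over balls of radius $\rho$ slightly larger than $N^{-1/3}$. Only about $\rho^{-3}$ of them meet a given level set of $\sigma$, so the diagonal terms are acceptable. The other terms count lattice points near the hypersurfaces $\sigma(z+U)=\sigma(z)$ with $|U|\le\rho$. These shells are much thicker than the original one, and second derivative estimates suffice for them. We show that the hypersurfaces have one nonzero principal curvature everywhere, and two at most points.

The device of solving for a real index and studying its fractional part is due to Yesha \cite{Y}. The planar lattice, and the stationary point used for Theorem~\ref{thm:obstruction}, appear for pairs in \cite{TZZ2}. Divergence of higher correlations for well approximable $\alpha$ was found for $\alpha n^2$ in \cite{RSZ}. Poisson summation and differencing are classical tools for counting lattice points near hypersurfaces; see \cite{GK,Mu}.

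\medskip
\noindent\textbf{Organization.} Section~\ref{sec:count} bounds the contribution of degenerate triples. Section~\ref{sec:local} proves a local mean-square estimate for the remaining ones. The results stated above are deduced in Section~\ref{sec:completion}.

\medskip
\noindent\textbf{Notation.} We put $\ee(t)=\exp(2\pi it)$, and for real $t$ we write $\|t\|$ for the distance to $\ZZ$. The integer $N$ is large. Implied constants may depend on $I$, on the test function, and on $\beta$ in case (B). Exponents written as $C$ or $O(1)$ are absolute.

\section{A three-point counting estimate}\label{sec:count}

Let $\mathcal D(\eta)$ be the set of triples $1\le n_0<n_1<n_2\le N$ with
\[
 \min(n_0,\ n_1-n_0,\ n_2-n_1,\ N-n_2)\le\eta N.
\]
Fix $s_0>0$, and put
\[
 D_N(\eta,\alpha)=\frac1N\,\sharp\bigl\{\mathbf n\in\mathcal D(\eta):\|\vartheta_{n_i}-\vartheta_{n_{i-1}}\|\le s_0/N\ \text{ for }i=1,2\bigr\}.
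\]

\begin{proposition}\label{prop:degenerate}
For $1/N\le\eta\le1$ we have $\int_I D_N(\eta,\alpha)\dd\alpha\ll_{s_0}\eta^{1/2}\log^2N$.
\end{proposition}

\begin{proof}
Write $h_i=n_i-n_{i-1}$, $h=h_1+h_2$ and $L_i=\log(n_i/n_{i-1})$. Call $(\mathbf n,\mathbf k)\in\mathcal D(\eta)\times\ZZ^2$ \emph{admissible} if, for some $\alpha\in I$,
\begin{equation}\label{eq:admissible}
 |\alpha h_i+\beta(\alpha)L_i-k_i|\le s_0/N\qquad(i=1,2).
\end{equation}
These $\alpha$ form a set of measure $O(1/(Nh))$. It therefore suffices to show that
\begin{equation}\label{eq:goal2}
 \sum_{(\mathbf n,\mathbf k)\text{ admissible}}\frac1h\ll\eta^{1/2}N^2\log^2N.
\end{equation}
Grouping terms by their greatest common divisor gives, for $1\le H\ll N$,
\begin{equation}\label{eq:gcd}
 \sum_{u\le H}\sum_{v\ll N}\frac{\gcd(u,v)}{u+v}\ll H\log^2N,
 \quad\text{and hence}\quad
 \sum_{\mathbf n\in\mathcal D(\eta)}\frac{\gcd(h_1,h_2)}h\ll\eta N^2\log^2N.
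\end{equation}
By \eqref{eq:admissible}, the integer $\Delta=k_1h_2-k_2h_1$ satisfies
\begin{equation}\label{eq:Delta}
 \Delta=\beta(\alpha)h_1h_2\Bigl(\frac{L_1}{h_1}-\frac{L_2}{h_2}\Bigr)+O(h/N).
\end{equation}
In case (B), $\mathbf n$ determines $\Delta$ up to $O(1)$ choices. Each choice fixes $k_1$ modulo $h_1/\gcd(h_1,h_2)$, and so leaves $O(\gcd(h_1,h_2))$ values of $\mathbf k$. Thus \eqref{eq:goal2} follows from \eqref{eq:gcd}.

Now consider case (A), and put $b_i=h_i+L_i\in[h_i,2h_i]$. Then $k_i\asymp h_i$ and
\begin{equation}\label{eq:ratio}
 \log(b_1/b_2)=\log(k_1/k_2)+O\Bigl(\frac{h}{Nh_1h_2}\Bigr).
\end{equation}
Let $d=\gcd(k_1,k_2)$, and let $Q$ be a large constant multiple of $\eta^{-1/2}$. Distinct values of $\log(k_1/k_2)$ with $k_i\asymp h_i$ differ by $\gg1/(h_1h_2)$. Hence $\mathbf n$ determines $k_1/k_2$ up to $O(1)$ choices. By \eqref{eq:gcd}, the terms with $d\le Q$ contribute $O(Q\eta N^2\log^2N)$ to \eqref{eq:goal2}.

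For the terms with $d>Q$ we fix $\mathbf k$ instead, and put $k=k_1+k_2$. Then $d\mid\Delta$, and each value of $\Delta$ arises from $O(d)$ pairs $(h_1,h_2)$. We have
\begin{equation}\label{eq:slopes}
 \frac h{2N^2}\le\frac{L_1}{h_1}-\frac{L_2}{h_2}
 =\int_0^1\frac{(1-t)h_1+th_2}{(n_0+th_1)(n_1+th_2)}\dd t\ll\frac{h\log N}{n_1n_2}.
\end{equation}
The last bound is clear if $h\le n_0$. Otherwise $h\asymp n_2$, and it follows from $L_1/h_1\ll(\log N)/n_1$.

If $\Delta=0$, then \eqref{eq:Delta} and \eqref{eq:slopes} force $k_1k_2\ll N$. Allowing $N$ values of $n_0$ and applying \eqref{eq:gcd} with $H\asymp N^{1/2}$, we see that these terms contribute $O(N^{3/2}\log^2N)$.

Suppose that $\Delta\ne0$ and $J\le n_0<2J$, with $J$ a power of two. Then $n_1\asymp J_1:=J+k_1$ and $n_2\asymp J_2:=J+k$. Since $|\Delta|>Q$, the error in \eqref{eq:Delta} is at most $|\Delta|/2$. So $|\Delta|\ll k_1k_2k\log N/(J_1J_2)$, and the number of pairs $(h_1,h_2)$ obeys the same bound. For a fixed pair, the inequalities $L_1\le h_1/n_0$ and $L_2\ge h_2/n_2$ give
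\[
 -\frac{\partial}{\partial n_0}\log\frac{b_1}{b_2}
 =\frac1{n_1}\Bigl(\frac{h_1}{b_1n_0}-\frac{h_2}{b_2n_2}\Bigr)
 \ge\frac1{n_1}\Bigl(\frac1{n_0+1}-\frac1{n_2+1}\Bigr)\gg\frac h{JJ_1J_2}.
\]
Together with \eqref{eq:ratio}, this bounds the number of $\mathbf n$ by
\[
 \ll\frac{k_1k_2k\log N}{J_1J_2}\Bigl(1+\frac{JJ_1J_2}{Nk_1k_2}\Bigr)\ll k\log N.
\]
There are $O(\log N)$ values of $J$ and $O(N^2/Q)$ vectors $\mathbf k$ with $d>Q$. As $h\asymp k$, these terms contribute $O(Q^{-1}N^2\log^2N)$. This proves \eqref{eq:goal2}.
\end{proof}

\section{Localized lattice point reduction}\label{sec:local}

Put $X=N^{1/2}$ and $P=N^\delta$. Fix a smooth $\kappa:\RR\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $x=(x_0,x_1,x_2)$ let
\[
 W(x)=\prod_i\kappa(Px_i)\,\kappa(P(1-x_i))\prod_{i<j}\kappa(P|x_i-x_j|).
\]
Let $R_N^W(g;\alpha,\beta)$ be the triple correlation sum of $(\alpha n+\beta\log n)$ with the additional weight $W(\mathbf n/N)$.

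\begin{proposition}\label{prop:local}
There is an absolute $\delta>0$ with the following property. Let $g\in C_c^\infty(\RR^2)$, let $\beta$ lie in a fixed compact subset of $(0,\infty)$, and suppose that the lattice
\[
 \Gamma=\bigl\{\bigl(h/N,(k-\alpha_0h)/\beta\bigr):h,k\in\ZZ\bigr\}
\]
has no nonzero vector shorter than $1/(PX)$. Then, uniformly in $\alpha_0$ and $\beta$,
\[
 \int_{-1}^1\Bigl|R_N^W(g;\alpha_0+\beta s/N,\beta)-\int g\int W\Bigr|^2\dd s\ll P^{-4}.
\]
\end{proposition}

In this section $A\lesssim B$ means $A\ll P^CB$, where $C$ does not depend on $\delta$. A smooth function is \emph{tame} if its derivatives of each order $j\ge0$ are $O_j(P^{C(j+1)})$. Tameness is preserved by products and compositions, and by passing to inverse or implicit functions when the relevant Jacobian is $\gtrsim1$ in absolute value. We use the parameters
\begin{equation}\label{eq:parameters}
 \eps=N^{-\gamma_2},\qquad L=\eps^{-\gamma_1},\qquad K=L^{\gamma_0/5},\qquad\rho=KN^{-1/3}.
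\end{equation}
The absolute constants $\gamma_0,\gamma_1\in(0,1]$ are fixed after Lemma~\ref{lem:curvature}. Next $\gamma_2\in(0,1/100)$ is taken small, and $\delta$ is chosen last. Thus each of the finitely many factors $P^C$ below may be assumed smaller than any prescribed positive power of $K$.

Let $\Lambda=\Gamma\times\Gamma\subset\RR^4$, a lattice of covolume $(\beta N)^{-2}$, and let
\[
 \lambda=(\beta N)^{-2}\sum_{z\in\Lambda}\delta_z .
\]
A reduced basis of $\Gamma$ shows that $\Lambda=X^{-1}M\ZZ^4$ for a matrix $M$ with $\|M\|,\|M^{-1}\|\lesssim1$. Note that Lebesgue measure is an average of translates of $\lambda$.

\subsection{Inscribed triangles and curvature}

Write points of $\RR^4$ as $z=(\xi_1,y_1,\xi_2,y_2)$. For distinct positive $x_0,x_1,x_2$ and real $\sigma$, define $z=Z(x,\sigma)$ by
\begin{equation}\label{eq:chart}
 \xi_i=x_i-x_0,\qquad y_i=\log(x_i/x_0)+\sigma(x_i-x_0)\qquad(i=1,2).
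\end{equation}
For fixed $\xi$, the quantity $y_1/\xi_1-y_2/\xi_2$ depends only on $x_0$, and has derivative $(\xi_1-\xi_2)/(x_0x_1x_2)\neq0$. Hence $Z$ is injective, with Jacobian $\pm\xi_1\xi_2(\xi_1-\xi_2)/(x_0x_1x_2)$. We regard $x$ and $\sigma$ as functions of $z$ on its image. Put $\Pi(x)=x_0x_1x_2\prod_{i<j}(x_i-x_j)$.

A \emph{bulk point} is a point at distance $\lesssim\eps$ from $Z(\supp W\times[-2,2])$. By the inverse function theorem, bulk points lie in the image of $Z$, the functions $x,\sigma$ are tame there, and $|\Pi(x)|\gtrsim1$.

For functions $F,G$ with $\nabla F(z)\ne0$, and for $\tau,m\in\RR$, let $Q_{\tau,m}$ denote the restriction of the quadratic form $\tau\Hess F(z)+m\Hess G(z)$ to the hyperplane $\nabla F(z)^\perp$. Its norm and minors are taken in an orthonormal basis.

\begin{lemma}\label{lem:curvature}
There are an absolute constant $C_0\ge1$ and a fixed nonzero polynomial $\mathcal P(x,\omega)$ on $\RR^3\times\RR^3$, homogeneous in $\omega$, with the following property. Let $z$ be a bulk point and $V$ a unit vector with $\partial_V\sigma(z)=0$. Put
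\[
 F=\partial_V\sigma,\qquad G=\partial_Vx_0,\qquad\omega=\partial_Vx(z).
\]
\begin{enumerate}
\item[(i)] We have $|\nabla F(z)|\gtrsim1$ and $\|Q_{1,0}\|\gtrsim1$.
\item[(ii)] If $|\mathcal P(x(z),\omega)|\ge1/(2L)$, then for all real $\tau,m$ the form $Q_{\tau,m}$ has a $2\times2$ minor of size $\gtrsim L^{-C_0}(\tau^2+m^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sums over $i$ run over $0,1,2$ unless indicated otherwise. Write $V=(u_1,v_1,u_2,v_2)$ and $u_0=v_0=0$. Applying $\partial_V$ to \eqref{eq:chart} gives $\partial_Vx_i=u_i+G$ and
\begin{equation}\label{eq:system}
 (\sigma+1/x_i)(u_i+G)+x_iF=v_i+B\qquad(i=0,1,2),
\end{equation}
where $B$ is defined by the equation with $i=0$. The vectors $(1)_i$, $(x_i)_i$, $(1/x_i)_i$ are independent, so \eqref{eq:system} determines $(F,G,B)$ from $(x,\sigma)$.

From now on $x,\sigma$ denote the values at $z$. Since $V$ is the image of $(\omega,0)$ under the differential of $Z$, we have $1\lesssim|\omega|\lesssim1$. Define $c_0,c_1,c_2$ by
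\[
 \sum c_i=0,\qquad\sum c_ix_i=\tau,\qquad\sum c_i/x_i=m.
\]
Differentiate \eqref{eq:system} at $z$, where $F=0$, multiply by $c_i$ and sum. This gives
\begin{equation}\label{eq:normal}
 \nu:=\tau\dd F+m\dd G=\sum c_i\omega_i\bigl(x_i^{-2}\dd x_i-\dd\sigma\bigr).
\end{equation}
For $(\tau,m)=(1,0)$ we have $c_i=x_i/\prod_{j\ne i}(x_i-x_j)$. Thus all $|c_i|\gtrsim1$ in that case, and $|\nabla F(z)|\gtrsim1$.

Regard $\nu$ as a fixed linear form on $\RR^4$. By \eqref{eq:chart} there are $a_i,b_i$ with $\sum a_i=\sum b_i=0$ such that
\[
 \Theta:=\nu\bigl(Z(\tilde x,\sigma+r)\bigr)=\sum\bigl(a_i\tilde x_i+b_i(\log\tilde x_i+r\tilde x_i)\bigr).
\]
Comparison with \eqref{eq:normal} shows that $a_ix_i^2+b_ix_i=c_i\omega_i$, and that $b$ is determined by
\begin{equation}\label{eq:b}
 \sum b_i=0,\qquad\sum b_ix_i=-\sum c_i\omega_i,\qquad\sum b_i/x_i=\sum c_i\omega_i/x_i^2.
\end{equation}
Let $z(t)$ be a curve in $\{F=0\}$ through $z$ along which $G$ is affine in $t$. Differentiating $\tau F+mG$ twice, we obtain
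\begin{equation}\label{eq:second}
 Q_{\tau,m}(z')=-\nu(z'')=-\Theta''.
\end{equation}

Suppose first that $\omega_0\omega_1\omega_2\ne0$. In \eqref{eq:system} keep $F=0$, and increase $G$, $B$, $\sigma$ by $p$, $\sigma p+q$, $r$ respectively. The solution is
\[
 \frac1{\tilde x_i}=\frac{\omega_i/x_i+q}{\omega_i+p}-r.
\]
At the origin, $\partial_p\tilde x_i=x_i/\omega_i$, $\partial_q\tilde x_i=-x_i^2/\omega_i$ and $\partial_r\tilde x_i=x_i^2$. So $(p,q,r)$ are local coordinates on $\{F=0\}$. By \eqref{eq:second}, the matrix of $-Q_{\tau,m}$ in these coordinates is the Hessian of $\Theta$. Using $\Theta_r=\sum(a_i\tilde x_i^2+2b_i\tilde x_i+rb_i\tilde x_i^2)$, we find at the origin
\begin{equation}\label{eq:entries}
\begin{gathered}
 \Theta_{pp}=-\sum b_i/\omega_i^2,\qquad \Theta_{pq}=-\sum a_ix_i^2/\omega_i^2,\\
 \Theta_{rp}=0,\qquad\Theta_{rq}=-2\tau,\qquad\Theta_{rr}=\sum(2c_i\omega_ix_i+b_ix_i^2).
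\end{gathered}
\end{equation}

\smallskip
\emph{Proof of (i).} Take $(\tau,m)=(1,0)$ and order the indices so that $|\omega_j|\le|\omega_l|\le|\omega_k|$. The tangent vector $\partial_q+x_j\partial_p$ moves $x_i$ at speed $x_i(x_j-x_i)/\omega_i$, so its length is $\lesssim1/|\omega_l|$. By \eqref{eq:entries}, its pairing with $\partial_r$ under $Q_{1,0}$ equals $2$. Hence $\|Q_{1,0}\|\gtrsim|\omega_l|$. By continuity this also holds if $\omega_j=0$.

If $\omega_j=\omega_l=0$, then \eqref{eq:system} remains true when $x_j$ or $x_l$ varies and everything else is fixed. By \eqref{eq:second}, $Q_{1,0}$ takes the values $b_j/x_j^2$ and $b_l/x_l^2$ on the two corresponding tangent vectors. Since $\sum b_i=0$ and $|\sum b_ix_i|=|c_k\omega_k|\gtrsim1$, one of these values has size $\gtrsim1$.

Finally, as $|\nabla F(z)|\gtrsim1$, the norm $\|Q_{1,0}\|$ is a Lipschitz function of the unit vector $V\perp\nabla\sigma(z)$, with constant $\lesssim1$. So the bound $\|Q_{1,0}\|\gtrsim1$ persists for $|\omega_l|\le P^{-C}$ with $C$ large. For larger $|\omega_l|$ we use $\|Q_{1,0}\|\gtrsim|\omega_l|$.

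\smallskip
\emph{Proof of (ii).} The entries \eqref{eq:entries} are linear forms in $(\tau,m)$. Their coefficients are rational in $(x,\omega)$ and homogeneous in $\omega$, with denominators dividing a power of $\Pi(x)\omega_0\omega_1\omega_2$. Consider the determinants of the three pairs of linear forms
\begin{equation}\label{eq:pairs}
 (\Theta_{pp},\Theta_{pq}),\qquad(\Theta_{rr},\Theta_{pp}),\qquad(\Theta_{rr},\Theta_{rq}).
\end{equation}
None of them vanishes identically. Indeed, take $x=(1,2,3)$ and $\omega=(1,1,3)$, and use $(c_1,c_2)$ as coordinates in place of $(\tau,m)$. Then $\tau=c_1+2c_2$, and \eqref{eq:b} gives
\[
 b=\bigl(-\tfrac94c_1-3c_2,\ \tfrac92c_1+8c_2,\ -\tfrac94c_1-5c_2\bigr).
\]
It follows that
\[
 \Theta_{pp}=-2c_1-\tfrac{40}9c_2,\quad\Theta_{pq}=6c_1+12c_2,\quad\Theta_{rq}=-2c_1-4c_2,\quad\Theta_{rr}=-\tfrac52c_1,
\]
and each pair in \eqref{eq:pairs} is independent.

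Let $\mathcal P$ be the product of $\Pi(x)\omega_0\omega_1\omega_2$ and the numerators of the three determinants. Suppose that $|\mathcal P|\ge1/(2L)$ and $\tau^2+m^2=1$. Then each pair in \eqref{eq:pairs} has a member of size at least $\theta$, for some $\theta\gtrsim L^{-O(1)}$. If $|\Theta_{rr}|\ge\theta$, then $\Theta_{pp}\Theta_{rr}$ or $\Theta_{pq}\Theta_{rr}$ has size at least $\theta^2$. Otherwise $\Theta_{pp}\Theta_{rq}$ does. Since $\Theta_{rp}=0$, these three products are minors of the Hessian of $\Theta$. The coordinate vectors $\partial_p,\partial_q,\partial_r$ have length $\lesssim L$, and (ii) follows.
\end{proof}

We now fix $\gamma_0=1/\deg\mathcal P$ and $\gamma_1=1/(5C_0)$. Factoring $\mathcal P$ on lines in a direction in which its leading form does not vanish gives
\begin{equation}\label{eq:sublevel}
 \meas\{(x,\omega):|x|+|\omega|\lesssim1,\ |\mathcal P(x,\omega)|\ll1/L\}\lesssim L^{-\gamma_0}=K^{-5}.
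\end{equation}

\subsection{Two second derivative estimates}

An \emph{amplitude} at $\zeta$ is a function $a$ such that $v\mapsto a(\zeta+\eps v)$ is tame and supported in $|v|\lesssim1$.

\begin{lemma}\label{lem:vdc}
Let $a$ be an amplitude at $\zeta\in\RR^3$. Let $\Phi$ be real and tame on a ball about $\zeta$ containing $\supp a$, and let $T\ge X$. Put
\[
 S=X^{-3}\sum_y a(y)\ee(T\Phi(y)),
\]
where $y$ runs over a translate of $X^{-1}\ZZ^3$.
\begin{enumerate}
\item[(i)] If $\|\Hess\Phi(\zeta)\|\gtrsim1$, then $S\lesssim\eps^3T^{1/2}X^{-1}+\eps^2T^{-1/2}$.
\item[(ii)] If $\Hess\Phi(\zeta)$ has a $2\times2$ minor of size $\gtrsim\eps^{1/5}$, then $S\ll\eps^{-O(1)}TX^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the convex hull of $\supp a$ the Hessian differs from $\Hess\Phi(\zeta)$ by $\lesssim\eps$. Let $\mathcal V$ consist of the three standard basis vectors and their pairwise sums. Every symmetric $3\times3$ matrix $A$ satisfies $\max_{v\in\mathcal V}|v^{\mathsf T}Av|\gg\|A\|$.

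For (i), choose $v\in\mathcal V$ with $|\partial_v^2\Phi|\gtrsim1$, and split $S$ into $\lesssim(\eps X)^2$ progressions in direction $v$, each of length $\lesssim\eps X$. Van der Corput's estimate \cite[Theorem 2.2]{GK} bounds a sum of $\ee(f(n))$ over an interval of length at most $J$, on which $|f''|\asymp\theta$, by $O(J\theta^{1/2}+\theta^{-1/2})$. With partial summation, each progression contributes $\lesssim\eps T^{1/2}+XT^{-1/2}$. This gives (i).

For (ii), choose $v\in\mathcal V$ with $|v^{\mathsf T}Av|\gtrsim\eps^{1/5}$, where $A$ is the adjugate of $\Hess\Phi(\zeta)$. The number $v^{\mathsf T}Av$ is the determinant of $\Hess\Phi(\zeta)$ in a basis of $\ZZ^3\cap v^\perp$. Split $S$ according to the $O(X)$ lattice planes orthogonal to $v$ that meet $\supp a$. On each plane, in coordinates given by this basis, Poisson summation yields
\[
 X^{-2}\sum_{t\in X^{-1}\ZZ^2}a(t)\ee(T\Phi(t))=\sum_{j\in\ZZ^2}I_j,\qquad I_j=\int a(t)\ee(T\Phi(t)-Xj\cdot t)\dd t.
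\]
By integration by parts, the terms with $|j|>P^CT/X$ contribute $O(N^{-10})$. For the others write
\[
 |I_j|^2\le\int\Bigl|\int a(t+u)\overline{a(t)}\,\ee\bigl(T(\Phi(t+u)-\Phi(t))\bigr)\dd t\Bigr|\dd u.
\]
The $t$-gradient of $\Phi(t+u)-\Phi(t)$ has length $\gtrsim\eps^{1/5}|u|$, and its derivatives of bounded order are $\lesssim|u|$. Three integrations by parts bound the inner integral by $\eps^{-O(1)}(1+T|u|)^{-3}$. Hence $I_j\ll\eps^{-O(1)}/T$, and (ii) follows on summing over $j$.
\end{proof}

\subsection{Lattice points in the differenced shells}

For $0<|U|\le\rho$ put $\widehat U=U/|U|$, $Y=N|U|$, and
\[
 F_U(z)=\frac{\sigma(z+U)-\sigma(z)}{|U|},\qquad G_U(z)=\frac{x_0(z+U)-x_0(z)}{|U|}.
\]
These functions are tame at bulk points. They differ from $\partial_{\widehat U}\sigma$ and $\partial_{\widehat U}x_0$ by $\lesssim\rho\le\eps$ in the $C^2$ norm. For a bulk point $\zeta$, call the pair $(\zeta,U)$
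\[
 \text{\emph{active} if }|\partial_{\widehat U}\sigma(\zeta)|\lesssim\eps,\qquad
 \text{\emph{regular} if }|\mathcal P(x(\zeta),\partial_{\widehat U}x(\zeta))|\ge1/L.
\]

Let $(\zeta,U)$ be active. Since $|\nabla\sigma|\gtrsim1$, there is a unit vector $V$ with $\partial_V\sigma(\zeta)=0$ and $|V-\widehat U|\lesssim\eps$. Apply Lemma~\ref{lem:curvature} to $\zeta$ and $V$. Its conclusions survive perturbations of size $\lesssim\eps$. So at all points within distance $\lesssim\eps$ of $\zeta$, the forms $Q_{\tau,m}$ attached to $F_U,G_U$ satisfy
\begin{gather}
 |\nabla F_U|\gtrsim1,\qquad\|Q_{1,0}\|\gtrsim1,\label{eq:rank1}\\
 Q_{\tau,m}\text{ has a $2\times2$ minor of size }\gtrsim\eps^{1/5}(\tau^2+m^2)\ \text{ if $(\zeta,U)$ is regular}.\label{eq:rank2}
\end{gather}
Cover the bulk by $\lesssim1$ cubes of side $P^{-C}$. On each cube that meets $\{|F_U|\lesssim\eps\}$, one partial derivative of $F_U$ has size $\gtrsim1$ throughout. Hence
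\begin{equation}\label{eq:slab}
 \meas\{z\text{ in the bulk}:|F_U(z)|\lesssim\theta\}\lesssim\theta\qquad(0<\theta\le\eps).
\end{equation}

\begin{lemma}\label{lem:shell}
Let $1/X\le|U|\le\rho$, let $\zeta$ be a bulk point, and let $m\in\ZZ$ with $|m|\lesssim1$. Suppose that $(v,t)\mapsto a(\zeta+\eps v,t)$ is tame and supported in $|v|+|t|\lesssim1$. For a translate $\lambda'$ of $\lambda$, put
\[
 S=\int a(z,YF_U(z))\,\ee(mYG_U(z))\dd\lambda'(z).
\]
\begin{enumerate}
\item[(i)] The integrand vanishes unless $(\zeta,U)$ is active, and $S\lesssim K^{3/2}\eps^3/Y$. This bound also holds with the integrand replaced by its absolute value.
\item[(ii)] If $(\zeta,U)$ is regular, then
\[
 S=\mathbf 1_{m=0}\int a(z,YF_U(z))\dd z+O\bigl(\eps^{-O(1)}X^{-1/3}/Y\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the support of the integrand, $|F_U|\lesssim1/Y\le\eps$. So we may assume that $(\zeta,U)$ is active. Put $H=Y/X$, so that $1\le H\le KX^{1/3}$.

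Make the linear change of variables given by $M$, which preserves \eqref{eq:rank1} and \eqref{eq:rank2}. We may then assume that $\lambda'$ gives mass $X^{-4}$ to each point of a translate of $X^{-1}\ZZ^4$. After permuting coordinates, write $z=(y,z_4)$ with $|\partial_4F_U|\gtrsim1$. Near $\zeta$, the zero set of $F_U$ is the graph of a tame function $z_4=\phi(y)$. Put $\Psi(y)=G_U(y,\phi(y))$. Poisson summation in $z_4$, followed by the substitution $z_4=\phi(y)+t/Y$, gives
\begin{equation}\label{eq:poisson}
 S=\frac1Y\sum_{j\in\ZZ}\iota_jS_j,\qquad S_j=X^{-3}\sum_ya_j(y)\,\ee\bigl(mY\Psi(y)-jX\phi(y)\bigr).
\end{equation}
Here $|\iota_j|=1$, $\iota_0=1$, and, with $z=(y,\phi(y)+t/Y)$,
\[
 a_j(y)=\int a(z,YF_U(z))\,\ee\bigl(mY(G_U(z)-\Psi(y))\bigr)\,\ee(-jt/H)\dd t.
\]
We have $YF_U(z)=t\int_0^1\partial_4F_U(y,\phi(y)+ut/Y)\dd u$. Thus $|t|\lesssim1$ on the support, and $YF_U(z)$ is tame in $(y,t)$ there. The same is true of $Y(G_U(z)-\Psi(y))$. It follows that the $a_j$ are amplitudes, uniformly in $j$. As $\eps Y\ge1$, repeated integration by parts in $t$ shows that the terms with $|j|>P^CH$ contribute $O(N^{-10})$.

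For (i), majorize $|a|$ by a nonnegative function of the same kind, and so reduce to $m=0$. Trivially $S_0\lesssim\eps^3$. In the coordinates $y$ on the graph, $\Hess\phi$ is the matrix of $Q_{\tau,0}$ with $\tau=-1/\partial_4F_U$. By \eqref{eq:rank1} and Lemma~\ref{lem:vdc}(i) with $T=|j|X$,
\[
 \sum_{0<|j|\le P^CH}|S_j|\lesssim\eps^3H^{3/2}X^{-1/2}+\eps^2(H/X)^{1/2}\ll\eps^3K^{3/2}.
\]

For (ii), first let $m=0$. The term $S_0/Y$ is a Riemann sum for the stated integral, with error $O(\eps^{-O(1)}/(XY))$. For $j\ne0$, \eqref{eq:rank2} and Lemma~\ref{lem:vdc}(ii) with $T=|j|X$ give $S_j\ll\eps^{-O(1)}H/X$.

If $m\ne0$, take $T=Y$ and $\Phi=m\Psi-(j/H)\phi$. By the chain rule, $\Hess\Phi$ is the matrix of $Q_{\tau,m}$ with $\tau=(j/H-m\partial_4G_U)/\partial_4F_U$. Since $|m|\ge1$, the same bound for $S_j$ holds, now also for $j=0$.

In both cases the total error in \eqref{eq:poisson} is $O(\eps^{-O(1)}H^2/(XY))$. As $H^2/X\le K^2X^{-1/3}$, this proves (ii).
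\end{proof}

\subsection{The mean square of the triangle sum}

Let $\mu$ be the signed measure $\lambda-\mathrm dz$ on $\RR^4$.

\begin{lemma}\label{lem:meansquare}
Let $w(z,t)$ be tame, and supported where $z$ is a bulk point and $|t|\lesssim1$. For $m\in\ZZ$ with $|m|\lesssim1$, put
\[
 \mathcal E(s)=\int w\bigl(z,N(s-\sigma(z))\bigr)\,\ee(mNx_0(z))\dd\mu(z).
\]
Then $\int_\RR|\mathcal E(s)|^2\dd s\lesssim N^{-2}K^{-3}$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi\ge0$ supported in the ball of radius $1/2$ in $\RR^4$, with $\int\chi=1$. Let $\mathcal E_\zeta(s)$ be $\mathcal E(s)$ with the factor $\chi((z-\zeta)/\rho)$ inserted. Then $\mathcal E=\rho^{-4}\int\mathcal E_\zeta\dd\zeta$. For fixed $s$, we have $\mathcal E_\zeta(s)=0$ unless $\zeta$ is a bulk point with $|\sigma(\zeta)-s|\lesssim\rho$. Such points have measure $\lesssim\rho$, so
\[
 |\mathcal E(s)|^2\lesssim\rho^{-7}\int|\mathcal E_\zeta(s)|^2\dd\zeta.
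\]
Expand the square and integrate over $\zeta$ and $s$. Since $N\rho^3=K^3$, we get
\begin{equation}\label{eq:cauchy}
 \int|\mathcal E(s)|^2\dd s\lesssim K^{-3}\iint A(z,z'-z)\dd\mu(z)\dd\mu(z'),
\end{equation}
where
\begin{gather*}
 A(z,U)=b(z,U,YF_U(z))\,\ee(mYG_U(z)),\\
 b(z,U,t)=\int\chi(v+U/\rho)\chi(v)\dd v\int w(z+U,r-t)\overline{w(z,r)}\dd r.
\end{gather*}
At $U=0$ we read $YF_U=YG_U=0$. The function $b$ is tame in $(z,t)$, and it vanishes unless $|U|\le\rho$ and $|t|\lesssim1$.

We claim that there is a number $\mathcal M$ such that, for all translates $\lambda',\lambda''$ of $\lambda$,
\begin{equation}\label{eq:claim}
 \iint A(z,U)\dd\lambda'(z)\dd\lambda''(U)-\mathcal M\lesssim N^{-2}=K^{-3}\rho^3/N.
\end{equation}
This implies the lemma. Indeed, if $z$ and $z'$ run over cosets of $\Lambda$, then $z$ and $U=z'-z$ run independently over cosets of $\Lambda$. By averaging, each of the four terms obtained by expanding $\mu\otimes\mu$ in \eqref{eq:cauchy} equals $\mathcal M+O(P^CN^{-2})$, and the main terms cancel.

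\smallskip
\noindent\textbf{Part 1: Short differences.}
The support of $\lambda''$ has $\lesssim1$ points with $|U|\le1/X$, and trivially they contribute $\lesssim N^{-2}$. For larger $U$ we insert
\begin{equation}\label{eq:partition}
 1=\eps^{-4}\int\chi((z-\zeta)/\eps)\dd\zeta.
\end{equation}
Lemma~\ref{lem:shell}(i) and \eqref{eq:slab} give $\int|A(z,U)|\dd\lambda'(z)\lesssim K^{3/2}/(N|U|)$. A ball of radius $r\ge1/X$ has $\lambda''$-measure $\lesssim r^4$. Hence the range $1/X<|U|\le2\rho/L$ contributes $\lesssim K^{3/2}L^{-3}\rho^3/N$, which is acceptable because $L\ge K^5$. We may therefore replace $A$ by $A^*=\kappa(L|U|/\rho)A$. We set
\[
 \mathcal J(U)=\mathbf 1_{m=0}\int A^*(z,U)\dd z,\qquad\mathcal M=\int\mathcal J(U)\dd U.
\]

\smallskip
\noindent\textbf{Part 2: Irregular pairs.}
Insert \eqref{eq:partition} again. By Lemma~\ref{lem:shell}(i), the pairs $(\zeta,U)$ which are not regular contribute
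\begin{equation}\label{eq:irregular}
 \lesssim\frac{K^{3/2}}{\eps N}\iint_{\substack{\rho/L\le|U|\le\rho\\ \text{active, not regular}}}\frac{\mathrm d\zeta\dd\lambda''(U)}{|U|}.
\end{equation}
By averaging over $\lambda'$, the same bound holds for their contribution to $\int\mathcal J\dd\lambda''$.

The lattice $\Lambda$ has a fundamental domain of diameter $\lesssim1/X\le\eps\rho/L$. So we may replace $\lambda''$ in \eqref{eq:irregular} by Lebesgue measure, provided that we relax the conditions to
\[
 |U|\le2\rho,\qquad|\partial_{\widehat U}\sigma(\zeta)|\lesssim\eps,\qquad|\mathcal P(x(\zeta),\partial_{\widehat U}x(\zeta))|\le2/L.
\]
By polar coordinates and the homogeneity of $\mathcal P$, the resulting integral is $O(\rho^3)$ times the measure of
\[
 \{(\zeta,V):|V|\le1,\ |\partial_V\sigma(\zeta)|\lesssim\eps,\ |\mathcal P(x(\zeta),\partial_Vx(\zeta))|\le2/L\},
\]
where $\zeta$ ranges over the bulk. Use $(x,\sigma,\partial_Vx,\partial_V\sigma)$ as coordinates; this costs a Jacobian factor $\lesssim1$. By \eqref{eq:sublevel} the measure is $\lesssim\eps K^{-5}$. Thus \eqref{eq:irregular} is $\lesssim K^{-7/2}\rho^3/N$.

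\smallskip
\noindent\textbf{Part 3: Regular pairs.}
Here we apply Lemma~\ref{lem:shell}(ii). Its error terms add up to $O(\eps^{-O(1)}X^{-1/3}\rho^3/N)$, which is acceptable once $\gamma_2$ is small enough. We have now proved \eqref{eq:claim} with $\int\mathcal J\dd\lambda''$ in place of $\mathcal M$. This finishes the case $m\ne0$.

\smallskip
\noindent\textbf{Part 4: The sum over $U$.}
Let $m=0$, and write $A^*=b^*(z,U,YF_U(z))$ with $b^*=\kappa(L|U|/\rho)b$. Then
\[
 \nabla_UA^*=\nabla_Ub^*+N\nabla\sigma(z+U)\,\partial_tb^*,\qquad
 \partial_tb^*=\frac{\nabla F_U\cdot(\nabla_zA^*-\nabla_zb^*)}{Y|\nabla F_U|^2},
\]
and $\nabla_Ub^*\lesssim L/\rho$. We integrate over $z$, and integrate the term containing $\nabla_zA^*$ by parts. By \eqref{eq:slab} the support in $z$ has measure $\lesssim1/Y$. Using \eqref{eq:rank1}, we obtain
\[
 |\nabla\mathcal J(U)|\lesssim(L/\rho+N/Y)/Y\ll L^2/(N\rho^2).
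\]
The Riemann sum $\int\mathcal J\dd\lambda''$ therefore differs from $\mathcal M$ by $\lesssim L^2(X\rho)^{-1}\rho^3/N$. Since $X\rho\ge N^{1/6}$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

\begin{proof}
Fix a smooth $\psi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
\[
 f_s(u,z)=\psi(s)\,W(u,u+\xi_1,u+\xi_2)\,
 g\Bigl(\bigl(\beta N(\log(1+\xi_i/u)+s\xi_i-y_i)\bigr)_{i=1,2}\Bigr).
\]
To a term $(\mathbf n,k)$ of the correlation sum we attach the point $z\in\Lambda$ with $\xi_i=(n_i-n_0)/N$ and $y_i=(k_i-\alpha_0(n_i-n_0))/\beta$. For $|s|\le1$ this gives
\[
 R_N^W(g;\alpha_0+\beta s/N,\beta)=\beta^2N\int\sum_{n\in\ZZ}f_s(n/N,z)\dd\lambda(z).
\]
If $\lambda$ is replaced by Lebesgue measure, integration over $y_1,y_2$ turns the right side into
\[
 \int g\cdot\frac1N\sum_n\int W\Bigl(\frac nN,\frac nN+\xi_1,\frac nN+\xi_2\Bigr)\dd\xi=\int g\int W+O(P^C/N).
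\]

It remains to treat the integral against $\mu$. If $f_s(u,z)\ne0$, then $z$ is within $O(1/N)$ of $Z((u,u+\xi_1,u+\xi_2),s)$. So $z$ is a bulk point, and $u=x_0(z)+r/N$, $s=\sigma(z)+t/N$ with $|r|+|t|\lesssim1$. In these variables the arguments of $g$ are
\[
 \beta N\Bigl(\log\Bigl(1+\frac{\xi_i}{x_0(z)+r/N}\Bigr)-\log\Bigl(1+\frac{\xi_i}{x_0(z)}\Bigr)\Bigr)+\beta t\xi_i,
\]
which are tame in $(z,r,t)$. Poisson summation in $n$ gives
\[
 \sum_nf_s(n/N,z)=\sum_{m\in\ZZ}w_m\bigl(z,N(s-\sigma(z))\bigr)\,\ee(mNx_0(z)),
\]
where
\[
 w_m(z,t)=\int f_{\sigma(z)+t/N}(x_0(z)+r/N,z)\,\ee(mr)\dd r.
\]
The functions $w_m$ satisfy the hypotheses of Lemma~\ref{lem:meansquare} uniformly in $m$. By integration by parts in $r$, the terms with $|m|>P^C$ contribute $O(N^{-10})$. Applying the lemma to the other terms, we find that the mean square in the proposition is $\lesssim K^{-3}$. This is $O(P^{-4})$ if $\delta$ is small enough.
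\end{proof}

\section{Completion of the metric argument}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
A triple with $W(\mathbf n/N)\neq1$ is a permutation of a triple in $\mathcal D(2/P)$. Hence, for a suitable $s_0=s_0(g)$,
\[
 R_{3,N}(g,\alpha)-R_N^W(g;\alpha,\beta(\alpha))\ll D_N(2/P,\alpha).
\]
By Proposition~\ref{prop:degenerate} and Markov's inequality, this is $O(P^{-1/5})$ outside a set of measure $O(P^{-1/5})$.

Divide $I$ into equal windows of length $\asymp1/(NP)$. For a window with left endpoint $\alpha_0$, put $\beta=\beta(\alpha_0)$. If the lattice $\Gamma$ has a nonzero vector shorter than $1/(PX)$, then there is an integer $1\le h\le X/P$ such that $\|h\alpha\|\ll1/(PX)$ throughout the window. Such windows have total measure $O(P^{-2})$, and we discard them.

Choose a nonnegative $g_1\in C_c^\infty(\RR^2)$ equal to $1$ within distance $1$ of $\supp g$. On a window, replacing $\beta(\alpha)$ by $\beta$ moves the argument of $g$ by $O(P^{-1}\log N)$. Therefore
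\[
 R_N^W(g;\alpha,\beta(\alpha))-R_N^W(g;\alpha,\beta)\ll P^{-1/2}R_N^W(g_1;\alpha,\beta).
\]
The window corresponds to an interval of $s$ of length $\asymp1/P$. Apply Proposition~\ref{prop:local} and Chebyshev's inequality to $g$ and $g_1$. Outside a proportion $O(1/P)$ of the window, we get $R_N^W(g_1;\alpha,\beta)\ll1$ and $R_N^W(g;\alpha,\beta)=\int g\int W+O(1/P)$.

Since $\int W=1+O(1/P)$, we conclude that $R_{3,N}(g,\alpha)=\int g+O(P^{-1/5})$ outside a set of measure $O(P^{-1/5})$. The theorem follows with $c=\delta/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\beta=\beta(\alpha)$ and $T=\beta/(p/q-\alpha)$, and take any integer $N\in[2T,3T]$. We have $\vartheta_n=pn/q+f(n)$, where $f(t)=\beta(\log t-t/T)$ and $f'(T)=0$. For fixed small $\theta>0$ it follows that
\[
 |f(n)-f(T)|\le2\beta\theta^2/T\qquad(|n-T|\le\theta\sqrt T).
\]
If $\theta$ is small enough, any $\ell$ distinct indices in this range which are congruent modulo $q$ contribute at least $g(0)/(2N)$ to $R_{\ell,N}$. The hypothesis implies that $\sqrt T/q\to\infty$. Hence
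\begin{equation}\label{eq:cluster}
 R_{\ell,N}(g,\alpha)\gg\frac qT\Bigl(\frac{\sqrt T}q\Bigr)^{\ell}
 =\bigl(Tq^{-2(\ell-1)/(\ell-2)}\bigr)^{(\ell-2)/2}\to\infty.
\end{equation}

By the Jarn\'\i k--Besicovitch theorem \cite[Theorem 10.3]{F}, for $v>2$ the irrationals with $|\alpha-p/q|<q^{-v}$ infinitely often form a set of dimension $2/v$. This set is the union of the sets defined by approximation from above and from below. Both are $\ZZ$-periodic, and $\alpha\mapsto-\alpha$ exchanges them. So each meets $(0,\infty)$ in a set of dimension $2/v$. Letting $v$ decrease to $2(\ell-1)/(\ell-2)$ gives the bound for $\dim_{\mathrm H}E_\ell$.
\end{proof}

To justify Remark~\ref{rem:variance}, fix $p/q$ in the interior of $I$. The $\alpha$ for which $2T\le N\le3T$ form a set of measure $\asymp1/N$. On this set the lower bound in \eqref{eq:cluster} gives $R_{3,N}(g,\alpha)\gg N^{1/2}$. Hence $\int_I|R_{3,N}(g,\alpha)-\int g|^2\dd\alpha\gg1$ whenever $g\ge0$ and $g(0)>0$.

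\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is the case $\ell=3$ of Theorem~\ref{thm:obstruction}, and the assertion about PPC is contained in Theorem~\ref{thm:pair}. For the upper bound, recall that vague convergence can be tested on countably many nonnegative functions in $C_c(\RR^2)$. So it suffices to fix $I$, one such $g$, and $\eta>0$, and to bound the dimension of
\[
 E=\Bigl\{\alpha\in I:\Bigl|R_{3,N}(g,\alpha)-\int g\Bigr|>2\eta\ \text{ for infinitely many }N\Bigr\}.
\]
Choose nonnegative $g_\pm\in C_c^\infty(\RR^2)$ and $\theta>0$ such that $\int(g_+-g_-)\le\eta$, and such that $g_-(y')\le g(y)\le g_+(y')$ whenever $|y-y'|\le\theta$. Let $N_j=\lfloor\exp\sqrt j\rfloor$, so that $N_{j+1}/N_j\to1$. Divide $I$ into equal intervals of length $r_j\asymp N_j^{-2}/\log N_j$. If $j$ is large, $N_j\le N\le N_{j+1}$, and $\alpha,\alpha'$ lie in the same interval, then termwise comparison gives
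\[
 \frac{N_j}NR_{3,N_j}(g_-,\alpha')\le R_{3,N}(g,\alpha)\le\frac{N_{j+1}}NR_{3,N_{j+1}}(g_+,\alpha').
\]
Suppose that an interval contains an $\alpha$ with $|R_{3,N}(g,\alpha)-\int g|>2\eta$ for some such $N$. Then the whole interval lies in the exceptional set of Theorem~\ref{thm:measure} for $(g_-,N_j)$ or for $(g_+,N_{j+1})$. So there are $O(N_j^{-2c}/r_j)$ such intervals. Every point of $E$ lies in one of them for infinitely many $j$, and
\[
 \sum_jN_j^{-2c}r_j^{d-1}<\infty\qquad(d>1-c).
\]
Hence $\dim_{\mathrm H}E\le1-c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
For $n\le N$, let $\nu_n$ count the indices $n'\ne n$, $n'\le N$, with $\vartheta_{n'}-\vartheta_n\in[0,s/N]+\ZZ$. Poissonian pair and triple correlations give
\[
 \frac1N\sum_n\nu_n\to s,\qquad\frac1N\sum_n\nu_n(\nu_n-1)\to s^2.
\]
By PPC only $o(N)$ pairs of points coincide, so $\mathcal G_N(s)=N^{-1}\sharp\{n:\nu_n\ge1\}+o(1)$. The result follows from the Bonferroni inequalities $\nu-\binom\nu2\le\mathbf 1_{\nu\ge1}\le\nu$.
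\end{proof}

\end{document}
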